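\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\GL}{GL}

\title{On the codimension of Reed-Muller subcodes\\ and the output dimension of sum-free functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map $F\colon\F_2^n\to\F_2^m$ is $k$th-order sum-free if there is no $k$-dimensional affine subspace on which its values add up to zero. Heering, Kaspers and Taranchuk showed that these maps correspond to the linear subcodes of $\RM(n-k,n)$ without minimum weight codewords. They proved $m\ge\max\{n-k+2,k+2\}$ for $2\le k\le n-2$ and asked whether $m<n$ is possible. We prove that $m\ge k+3$ for all $2\le k\le n-3$. This answers the question for third-order Reed-Muller codes of every length: for $n\ge5$, the least codimension of a linear subcode of $\RM(3,n)$ with increased minimum distance is exactly $n$. For every $k<n$ we also show that the algebraic degrees of the coordinate functions of $F$ add up to at least $kn$. Hence $m\ge kn/d$ if $F$ has algebraic degree $d$.
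\end{abstract}

\noindent\textbf{Keywords:} Reed-Muller code, subcode, $k$th-order sum-free function, algebraic degree, trilinear form, Gauss sum\\
\textbf{MSC (2020):} 94B05, 11T06, 94D10

\section{Introduction}

The Boolean functions on $\F_2^n$ of algebraic degree at most $r$ form the Reed-Muller code $\RM(r,n)$. Its minimum distance is $2^{n-r}$, and the words of this weight are the incidence functions of the affine subspaces of dimension $n-r$, see \cite{MS}. One can increase the minimum distance by adding parity checks which exclude all these words. This paper is about the number of checks that are needed.

Following Carlet \cite{Carlet}, a function $F\colon\F_2^n\to\F_2^m$, or $(n,m)$-function, is called \emph{$k$th-order sum-free} if $\sum_{v\in A}F(v)\ne0$ for every affine subspace $A$ of dimension $k$. For $k=2$ and $m=n$ these are the almost perfect non-linear (APN) functions. Carlet proved that $x^{2^k-1}$ is $k$th-order sum-free on $\F_{2^n}$, and further examples appear in \cite{Kaspers,KPS}.

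Heering, Kaspers and Taranchuk \cite[Theorem 1.1]{HKT} linked the two topics. For $2\le r\le n-2$ and $m\le n$, they showed that the linear subcodes of $\RM(r,n)$ with codimension $m$ and minimum distance $3\cdot2^{n-r-1}$ correspond to the non-degenerate $(n-r)$th-order sum-free $(n,m)$-functions. Hou and Zhao \cite{HZ} found a similar characterization over all finite fields. The correspondence does not tell us which values of $m$ occur. Carlet's function gives $m=n$, and it is asked in \cite{Carlet} and \cite[Problem 7.1]{HKT} whether a smaller value is possible. The best lower bound we know of in the literature is
\begin{equation}\label{eq:old}
m\ge\max\{n-k+2,\ k+2\}\qquad(2\le k\le n-2),
\end{equation}
see \cite[Theorem 3.5]{HKT}. It reaches $n$ only for $k=2$ and $k=n-2$. Our main result improves \eqref{eq:old} whenever $n/2\le k\le n-3$, with no assumption on the function and no arithmetic condition on $n$ or $k$.

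\begin{thm}\label{T:main}
Let $2\le k\le n-3$. If a $k$th-order sum-free $(n,m)$-function exists, then $m\ge k+3$. Equivalently, for $3\le r\le n-2$, every linear subcode of $\RM(r,n)$ of codimension at most $n-r+2$ has minimum distance $2^{n-r}$.
\end{thm}

For $r=3$ this bound is sharp. The correspondence then becomes a description of the optimal subcodes, and its non-degeneracy hypothesis can be dropped.

\begin{cor}\label{C:RM3}
Let $n\ge5$. The largest dimension of a linear subcode of $\RM(3,n)$ with minimum distance greater than $2^{n-3}$ is $1+\binom n2+\binom n3$. The subcodes attaining it are precisely those defined by the $(n-3)$th-order sum-free $(n,n)$-functions. All these functions are non-degenerate, and all these codes have minimum distance $3\cdot2^{n-4}$.
\end{cor}

For example, $\RM(3,6)$ has no linear subcode with the parameters of the non-linear $(64,2^{37},12)$ code of Calderbank and McGuire \cite{CM}.

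Our second result holds for every order. It is used in the proof of Theorem \ref{T:main}, and it is much stronger than \eqref{eq:old} when $k$ is close to $n/2$ and the degree is moderate.

\begin{thm}\label{T:degree}
Let $1\le k\le n-1$, and let $F=(f_1,\dots,f_m)$ be a $k$th-order sum-free $(n,m)$-function of algebraic degree $d$. Then
\[
\sum_{i=1}^m\deg f_i\ \ge\ \begin{cases}kn&\text{if }d<n,\\ (k+1)n&\text{if }d=n.\end{cases}
\]
In particular, $m\ge kn/d$.
\end{thm}

If $n=2k$ and $d=k+t$, this gives $m\ge n-2t$, whereas \eqref{eq:old} gives $m\ge n/2+2$. In the special case $d=k$, the sums over subspaces are linear in the Pl\"ucker coordinates, and the theorem says that a linear section of the Grassmannian by fewer than $n$ hyperplanes has an $\F_2$-point. Statements of this Chevalley-Warning type are familiar for Fano varieties \cite{Esnault}; see also Santonastaso's proof of Cooperstein's conjecture on alternating matrices \cite{San}. We claim no novelty for that case. The contribution of Theorem \ref{T:degree} lies in the degrees $d>k$, where this linearity is lost.

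The proof of Theorem \ref{T:main} has three steps. Suppose that an $(n-3)$th-order sum-free $(n,n-1)$-function exists. A rank count shows that $n$ is even and that all component functions satisfy a rigid condition, which we call tightness. We then show that a Gauss sum attached to a tight function is divisible by exactly the $(n/2+1)$th power of $1+\ii$. Adding these sums over all components gives a contradiction. The last step is modelled on Nyberg's bound for vectorial bent functions \cite{Nyberg}. We do not settle the question of Carlet in full: for $3\le k\le n-4$ and unrestricted degree, it remains open whether $m\ge n$.

Section \ref{sec:prelim} fixes notation and lists the tools we use. Theorem \ref{T:degree} is proved in Section \ref{sec:degree}. Section \ref{sec:n-2} contains the rank count, and Section \ref{sec:tight} deals with tight functions. We prove Theorem \ref{T:main} and Corollary \ref{C:RM3} in Section \ref{sec:main} and close with open problems.

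\section{Preliminaries}\label{sec:prelim}

\subsection{Sum-free functions and Reed-Muller subcodes}

Linear and affine subspaces of dimension $k$ are called \emph{$k$-spaces} and \emph{$k$-flats}. We write $\deg$ for the algebraic degree and give the zero function degree $0$. The \emph{components} of an $(n,m)$-function $F$ are the Boolean functions $b\cdot F$ with $0\ne b\in\F_2^m$. For $S\subseteq\F_2^n$ and a Boolean function $g$, put
\[
\omega_F(S)=\sum_{v\in S}F(v),\qquad L_F(g)=\sum_{v\in\F_2^n}g(v)F(v).
\]
Since $\RM(j,n)^\perp=\RM(n-j-1,n)$, the linear map $L_F$ vanishes on $\RM(j,n)$ if and only if $\deg F<n-j$, for $0\le j<n$. We set
\[
m_j(F)=\dim L_F(\RM(j,n)).
\]
Thus $m_0(F)=1$ if $\deg F=n$, and $m_0(F)=0$ otherwise.

Let $r=n-k$. The subcode defined by $F$ is $\CC_F=\RM(r,n)\cap\ker L_F$. Every linear subcode of $\RM(r,n)$ of codimension $m$ is of this form for some $(n,m)$-function $F$. For $j\le r$, the number $m_j(F)$ is the codimension of $\CC_F\cap\RM(j,n)$ in $\RM(j,n)$. The code $\CC_F$ has no word of weight $2^k$ if and only if $F$ is $k$th-order sum-free. As in \cite{HKT}, such an $F$ is \emph{non-degenerate} if all its components have degree at least $k$, that is, if $m_r(F)=m$.

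Sum-freedom is inherited by restrictions to flats of dimension at least $k$. We regard a function on an $N$-flat as a function on $\F_2^N$ by means of an affine bijection.

\subsection{Bilinear forms}

The \emph{corank} of a symmetric bilinear form $B$ on an $\F_2$-space $W$ is the dimension of its radical. If $B$ has corank $c$, then
\begin{equation}\label{eq:char}
\sum_{x,y\in W}(-1)^{B(x,y)}=2^{c}\,|W|.
\end{equation}
For a Boolean function $g$ on $\F_2^N$, let $c(g)$ be the corank of the form $(\ell,\ell')\mapsto L_g(\ell\ell')$ on the $(N+1)$-dimensional space $\RM(1,N)$.

\begin{lem}\label{L:parity}
We have $c(g)\equiv N+1+L_g(1)\pmod2$.
\end{lem}

\begin{proof}
Call the form $B$. It satisfies $B(\ell,\ell)=B(\ell,1)$ for all $\ell$. If $B$ is alternating, then its rank is even and $B(1,1)=0$. Otherwise the quotient by the radical has an orthonormal basis, and the identity shows that the image of $1$ is the sum of the basis vectors. In both cases the rank is congruent to $B(1,1)=L_g(1)$.
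\end{proof}

\subsection{Parity and divisibility}

We use two elementary facts without further mention. First, if $j\le k\le n$, then each $j$-space of $\F_2^n$ lies in an odd number of $k$-spaces, and the same holds for flats. Second, the sum over $\F_2^N$ of a polynomial of degree at most $N$ in $v_1,\dots,v_N$ is its coefficient of $v_1\cdots v_N$. In particular the sum is zero if the degree is less than $N$.

Let $\nu_2$ be the $2$-adic valuation on $\Z$, and let $\nu_\pi$ be the valuation on $\Z[\ii]$ at the prime $\pi=1+\ii$. Both take the value $\infty$ at $0$. We have $\nu_\pi(2)=2$ and $\Z[\ii]/(\pi)=\F_2$. So for either valuation, a sum of terms of equal finite valuation $e$ has valuation $e$ if and only if the number of terms is odd.

We also need two classical theorems. The first is a special case of the Ax-Katz theorem.

\begin{thm}[\cite{Katz}]\label{T:AK}
Let $P_1,\dots,P_h$ be polynomials over $\F_2$ in $N$ variables with $\deg P_j\le d_j\le3$. If they have $Z$ common zeros, then $\nu_2(Z)\ge\lceil(N-\sum_jd_j)/3\rceil$.
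\end{thm}

\begin{thm}[Petersen \cite{Petersen}]\label{T:Petersen}
Every cubic multigraph without a bridge has a perfect matching.
\end{thm}

\section{On the algebraic degree of sum-free functions}\label{sec:degree}

In this section we prove Theorem \ref{T:degree}. The idea is to replace a sum over the $k$-flats of $\F_2^n$ by a sum over subspaces of a second vector space, where a degree count applies.

\begin{lem}\label{L:product}
Let $k\le n$ and $s\ge1$, and let $g_1,\dots,g_s$ be Boolean functions on $\F_2^n$ with $\sum_i\deg g_i<(k+1)n$. Then, with $A$ running over all $k$-flats,
\[
\sum_A\prod_{i=1}^s\omega_{g_i}(A)=\prod_{i=1}^s\omega_{g_i}(\F_2^n)\qquad\text{in }\F_2.
\]
\end{lem}

\begin{proof}
For a binary $n\times s$ matrix $Y$ with columns $y_1,\dots,y_s$, put $P(Y)=\prod_ig_i(y_i)$, and let $a(Y)$ be the dimension of the affine span of the columns. The number of $k$-flats containing all columns is odd if $a(Y)\le k$ and zero otherwise. Hence the left-hand side equals
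\[
\sum_{Y:\ a(Y)\le k}P(Y).
\]
If $s\le k+1$, then every $Y$ occurs in this sum and we are done.

Let $s\ge k+2$. Some $g_i$ has degree less than $n$, so the right-hand side is zero. The rows of $Y$ and the all-one vector $\mathbf 1$ span a subspace of $\F_2^s$ of dimension $a(Y)+1$. The number of $(k+1)$-spaces of $\F_2^s$ containing it is again odd if $a(Y)\le k$ and zero otherwise. Therefore the left-hand side equals
\[
\sum_{\substack{\mathbf 1\in D\le\F_2^s\\ \dim D=k+1}}\ \ \sum_{Y:\text{ all rows in }D}P(Y).
\]
Each inner sum runs over a vector space of dimension $(k+1)n$, on which $P$ is a polynomial of smaller degree. So each inner sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:degree}]
Suppose that the inequality fails. As $F$ is sum-free, we have $\prod_i(1+\omega_{f_i}(A))=0$ for every $k$-flat $A$.

First let $d<n$, and let $\delta$ be the incidence function of $\{0\}$, which has degree $n$. Expanding the product and applying Lemma \ref{L:product} to each term gives
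\[
0=\sum_A\omega_\delta(A)\prod_{i=1}^m\bigl(1+\omega_{f_i}(A)\bigr)=\prod_{i=1}^m\bigl(1+\omega_{f_i}(\F_2^n)\bigr)=1,
\]
a contradiction.

Now let $d=n$, so that $\omega_{f_i}(\F_2^n)=1$ for some $i$. We expand in the same way, but without $\delta$. The term $1$ of the expansion contributes the number of $k$-flats, which is even as $k<n$. Lemma \ref{L:product} applies to all other terms, and we obtain the contradiction
\[
0=\sum_A\prod_{i=1}^m\bigl(1+\omega_{f_i}(A)\bigr)=1+\prod_{i=1}^m\bigl(1+\omega_{f_i}(\F_2^n)\bigr)=1.\qedhere
\]
\end{proof}

\begin{remark}
Both inequalities are sharp for all $n$ and $k$. The first is attained by $x^{2^k-1}$, and the second by the same function with $\delta$ appended as an extra coordinate.
\end{remark}

The theorem can be expressed in terms of the subcode alone.

\begin{cor}\label{C:profile}
Let $1\le k\le n-1$ and $r=n-k$. Let $F$ be a $k$th-order sum-free $(n,m)$-function, and write $m_j=m_j(F)$. Then
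\[
km+m_0+m_1+\dots+m_{r-1}\ \ge\ (k+m_0)\,n.
\]
\end{cor}

\begin{proof}
For $0\le j\le r-1$, the vectors $b$ with $\deg(b\cdot F)<n-j$ form a subspace of $\F_2^m$ of codimension $m_j$. These subspaces form a chain. In a basis adapted to the chain, exactly $m_j$ coordinate functions have degree at least $n-j$. Hence $\sum_i\deg f_i\le km+\sum_{j<r}m_j$, and Theorem \ref{T:degree} applies.
\end{proof}

In particular, $m\ge n$ holds whenever $m_0+\dots+m_{r-1}<k$.

\section{On sum-free functions of order $n-2$}\label{sec:n-2}

The restriction of an $(n-3)$th-order sum-free $(n,n-1)$-function to a hyperplane is an $(N-2)$th-order sum-free $(N,N)$-function, where $N=n-1$. We now describe such functions.

\begin{prop}\label{P:n-2}
Let $N\ge4$, and let $G$ be an $(N-2)$th-order sum-free $(N,N)$-function.
\begin{enumerate}
\item We have $L_G(1)=0$, that is, $\deg G<N$.
\item If $N$ is even, then $m_1(G)\le1$.
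\item If $N$ is odd and $g$ is a component of $G$, then $c(g)=2$ if $L_g$ vanishes on $\RM(1,N)$, and $c(g)=0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Write $W=\RM(1,N)$, $m_j=m_j(G)$ and $c_b=c(b\cdot G)$. We count the pairs $(\ell,\ell')\in W^2$ with $L_G(\ell\ell')=0$.

The product $\ell\ell'$ is $0$ for $3\cdot2^{N+1}-3$ pairs and $1$ for one pair. Each non-constant affine function is the product of three pairs. All other products are incidence functions of $(N-2)$-flats, on which $L_G$ is non-zero. The kernel of $L_G$ on $W$ has $2^{N+1-m_1}$ elements, and it contains $1$ if and only if $m_0=0$. So the number of pairs is
\[
3\cdot2^{N+1}+3\cdot2^{N+1-m_1}-8+2m_0.
\]
By \eqref{eq:char}, the same number equals
\[
2^{-N}\sum_{b\in\F_2^N}\sum_{\ell,\ell'}(-1)^{b\cdot L_G(\ell\ell')}=2\sum_{b\in\F_2^N}2^{c_b}.
\]
Since $c_0=N+1$, we obtain
\begin{equation}\label{eq:count}
\sum_{b\ne0}(2^{c_b}-1)=3\,(2^{N-m_1}-1)+m_0.
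\end{equation}

Suppose that $m_0=1$. Corollary \ref{C:profile} gives $m_1\ge N-1$, so the right-hand side of \eqref{eq:count} is at most $4$. But by Lemma \ref{L:parity}, $c_b$ is odd for at least $2^{N-1}-1\ge7$ non-zero vectors $b$. This contradiction proves the first claim. It follows that $c_b\equiv N+1\pmod 2$ for all $b$.

If $N$ is even, then all $c_b$ are positive. So $2^N-1\le3(2^{N-m_1}-1)$, which forces $m_1\le1$.

Let $N$ be odd. Exactly $2^{N-m_1}-1$ non-zero vectors $b$ are orthogonal to $L_G(W)$. For each of them, the constant $1$ lies in the radical, so $c_b\ge2$. These vectors already account for the whole right-hand side of \eqref{eq:count}. Hence they have $c_b=2$, and all other non-zero vectors have $c_b=0$.
\end{proof}

\section{Tight Boolean functions}\label{sec:tight}

Throughout this section $n\ge6$ is even, $X$ is the space of linear functions on $\F_2^n$, and $f$ is a Boolean function on $\F_2^n$ with $\deg f\le n-2$. For $x,y,z\in X$ put
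\[
\varphi(x,y)=L_f(xy),\qquad T(x,y,z)=L_f(xyz).
\]
The form $\varphi$ is alternating, since $L_f(x)=0$. The form $T$ is trilinear and symmetric, and
\[
T(x,y,y)=\varphi(x,y).
\]
Let $R$ be the radical of $\varphi$. Its dimension $\rho$ is even.

\begin{defn}
The function $f$ is \emph{tight} if, for all non-zero $x\in X$ and all $a\in\F_2$, the restriction $g$ of $f$ to the hyperplane $x=a$ satisfies $c(g)=2$ if $x\in R$, and $c(g)=0$ if $x\notin R$.
\end{defn}

Restriction maps $X$ bijectively onto the affine functions on the hyperplane $x=1$. So if $f$ is tight, then
\begin{equation}\label{eq:tight}
T(x,\cdot,\cdot)\text{ has corank }0\text{ for }x\notin R,\text{ and corank }2\text{ for }x\in R\setminus\{0\}.
\end{equation}
For $\rho=n$, this says that $T$ is an alternating form whose singular lines form a spread. Singular lines of alternating forms are studied in \cite{CGP,DS}. Here we have to deal with all values of $\rho$.

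\subsection{The radical}

\begin{lem}\label{L:radical}
If $f$ is tight, then $\rho\ge4$. If moreover $\rho=4$, then $T$ vanishes on $R\times R\times R$.
\end{lem}

\begin{proof}
Suppose that $\rho\le2$. Then $\varphi$ is non-degenerate on some subspace $K\le X$ of dimension $n-2$, and $K\cap R=\{0\}$. Let $e_1,e_2$ be a basis of $K^\perp$, and let $e_3,\dots,e_n$ be a symplectic basis of $K$. For $a\ge3$, let $a^*$ be the index with $\varphi(e_a,e_{a^*})=1$. Below, $a$ and $b$ run over $\{3,\dots,n\}$, and $T_{ijl}=T(e_i,e_j,e_l)$.

For $x=\sum_av_ae_a\in K$, let $M(x)$ be the $n\times n$ matrix with entries $M_{ij}=T(x,e_i,e_j)$. By \eqref{eq:tight}, it is invertible for each of the $2^{n-2}-1$ non-zero $x\in K$. We reach a contradiction by showing that
\begin{equation}\label{eq:det}
\sum_{x\in K}\det M(x)=0\qquad\text{in }\F_2.
\end{equation}

As $M$ is symmetric, the terms of $\det M$ belonging to a permutation and its inverse cancel, unless the two coincide. Also $M_{ij}^2=M_{ij}$. Hence
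\[
\det M=\sum_{\sigma^2=1}\ \prod_{\sigma(i)=i}M_{ii}\prod_{i<\sigma(i)}M_{i\sigma(i)}.
\]
Here $M_{11}=M_{22}=0$ and $M_{aa}=v_{a^*}$, so we may assume that $\sigma$ moves $1$ and $2$. If $\sigma$ consists of $p$ transpositions, its term has degree at most $n-p$ in the $n-2$ variables $v_a$. It therefore sums to zero over $K$ if $p\ge3$. Three types remain.

The permutation $(1\,2)$ has the term $T(x,e_1,e_2)\prod_av_a$ and contributes $\sum_aT_{12a}$.

The permutations $(1\,2)(a\,b)$ together contribute $\sum_{a}T_{12a^*}\sum_{b\ne a}T_{abb^*}$. The sum of $T_{abb^*}$ over all $b$ is zero, because $b$ and $b^*$ give equal terms. So the inner sum is $T_{aaa^*}=1$, and this contribution cancels the previous one.

The permutations $(1\,a)(2\,b)$ together contribute
\[
\sum_{a,b}\bigl(T_{1aa^*}T_{2bb^*}+T_{1ab^*}T_{2a^*b}\bigr),
\]
where we have included the summands with $a=b$, which are zero. The first products cancel under $a\mapsto a^*$. The second products are invariant under the involution $(a,b)\mapsto(b^*,a^*)$, and at its fixed points they have the factor $T_{1aa}=\varphi(e_1,e_a)=0$. So they cancel as well. This proves \eqref{eq:det}, and hence $\rho\ge4$.

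For $0\ne x\in R$, let $P_x$ be the radical of $T(x,\cdot,\cdot)$. It is a $2$-space containing $x$. If $0\ne y\in P_x$, then $T(y,x,\cdot)=0$, so $y\in R$ by \eqref{eq:tight}, and $P_y=P_x$. Thus the spaces $P_x$ partition the non-zero vectors of $R$. If $\rho=4$, there are five of them. A $3$-space of $R$ has seven non-zero vectors, so it contains some $P_x$. As $T$ is alternating on $R$, it vanishes on this $3$-space.
\end{proof}

\subsection{A counting lemma}

By a \emph{hypergraph} we mean a finite set of vertices with a non-empty finite family of edges, possibly repeated. Each edge has two vertices (a \emph{pair}) or three vertices (a \emph{triple}). A \emph{labelling} assigns a vector of $\F_2^3$ to each vertex so that the labels on each edge are linearly independent. For a connected hypergraph $H$ with $h$ edges, $w$ vertices and $N(H)$ labellings, put
\[
\eps(H)=h-w+\nu_2(N(H)).
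\]
A single pair has $42$ labellings and $\eps=0$. A single triple has $168$ labellings and $\eps=1$.

\begin{lem}\label{L:hyper}
Let $H$ be a connected hypergraph.
\begin{enumerate}
\item Let $J$ be a triple of $H$, and let $\iota$ be the sum of $|J\cap J'|$ over all other edges $J'$. Then $\eps(H)\ge1+\lceil\iota/3\rceil$. In particular, $\eps(H)\ge2$ if $H$ has a triple and at least one further edge.
\item If the pairs of $H$ are mutually disjoint and at least four vertices lie in no pair, then $\eps(H)\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $N(H)=168\,N'$, where $N'$ counts the labellings that put the standard basis on $J$. These are the solutions of $h-1$ equations in $3(w-3)$ variables, one for each other edge $J'$. For a triple, the equation says that a determinant is $1$. For a pair with labels $u,u'$, it is
\[
\delta(u)+\delta(u')+\delta(u+u')=0,
\]
where $\delta$ is the incidence function of $\{0\}\subseteq\F_2^3$, a cubic. In both cases the degree is at most $3-|J\cap J'|$ once the labels on $J$ are fixed. Theorem \ref{T:AK} gives
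\[
\nu_2(N')\ge(w-3)-(h-1)+\lceil\iota/3\rceil,
\]
which is the first claim.

For the second claim, note that $H$ has at least two triples. We distinguish three cases.

\smallskip\noindent\underline{Case 1:} Some vertex lies in only one edge. If that edge is a triple, delete the vertex and turn the triple into a pair. If it is a pair, delete both the vertex and the edge. The resulting hypergraph $H'$ satisfies $N(H)=4N(H')$ or $N(H)=6N(H')$, respectively. Either way $\eps(H)=\eps(H')+1$. As $H'$ is connected and has a triple and a further edge, we get $\eps(H)\ge3$.

\smallskip
From now on every vertex lies in at least two edges. Since the pairs are disjoint, every vertex then lies in a triple.

\smallskip\noindent\underline{Case 2:} Some vertex lies in at least three edges. A triple through it has $\iota\ge4$, so $\eps(H)\ge3$.

\smallskip\noindent\underline{Case 3:} Every vertex lies in exactly two edges. Let $s$ be the number of triples. Counting incidences gives $w-h=s/2$. We define a multigraph $\Gamma$ whose nodes are the triples, and we call its edges \emph{links}. A vertex of $H$ that lies in no pair is a link between its two triples. A pair of $H$ is a link between the triples containing its two vertices. Then $\Gamma$ is connected and cubic. It has at least four links and $s$ is even, so $s\ge4$.

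Suppose that $\Gamma$ has a bridge. Then $H$ arises from two disjoint connected hypergraphs $H_1,H_2$, each having a triple, by identifying a vertex of $H_1$ with a vertex of $H_2$, or by joining two such vertices with a pair. The group $\GL_3(\F_2)$ is transitive on non-zero vectors, so $N(H)$ equals $\frac17N(H_1)N(H_2)$ or $\frac67N(H_1)N(H_2)$. Hence $\eps(H)\ge\eps(H_1)+\eps(H_2)+1\ge3$.

Otherwise $\Gamma$ has a perfect matching by Theorem \ref{T:Petersen}. Let $D$ be the set of vertices of $H$ that make up its $s/2$ links. Each triple has exactly one vertex in $D$. Let $\lambda$ be the restriction of a labelling to the vertices outside $D$. For each triple, the two labels given by $\lambda$ span a $2$-space.

We can extend $\lambda$ independently on each link of the matching. Let $\Pi,\Pi'$ be the $2$-spaces at the ends of such a link. If the link is a single vertex, there are $2$ choices for $\Pi\ne\Pi'$ and $4$ for $\Pi=\Pi'$. If it is a pair, there are $14$ and $12$ choices, respectively. So the number of extensions of $\lambda$ is divisible by $2^{s/2}$, and by $2^s$ if the labels of $\lambda$ span only a $2$-space.

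This number is constant on the $\GL_3(\F_2)$-orbit of $\lambda$. The orbit has size $168$ if the labels span $\F_2^3$, and size $42$ otherwise. Therefore
\[
\nu_2(N(H))\ge\min\{s/2+3,\ s+1\}=s/2+3,
\]
and $\eps(H)\ge3$.
\end{proof}

\subsection{The Gauss sum of a tight function}

Let $f$ be tight. After a linear change of variables, we may assume that the coordinate functions $x_1,\dots,x_\rho$ span $R$ and that $x_{\rho+1},\dots,x_n$ form a symplectic basis of a complement. Write $x_J=\prod_{j\in J}x_j$ and
\[
\EE=\{J\subseteq\{1,\dots,n\}:\ |J|\le3,\ L_f(x_J)=1\}.
\]
Since $\deg f\le n-2$, the family $\EE$ consists of pairs and triples. Its pairs are mutually disjoint and avoid $\{1,\dots,\rho\}$, and $\rho\ge4$ by Lemma \ref{L:radical}. A \emph{good partition} is a partition of $\{1,\dots,n\}$ into two triples of $\EE$ and $n/2-3$ pairs of $\EE$.

We expand two different exponential sums into sums over families of monomials, as in the covering method of Moreno and Moreno \cite{MM}. In both expansions the leading terms come from the good partitions. The value of the first sum is known from tightness, and this determines the valuation of the second.

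\begin{lem}\label{L:odd}
The number of good partitions is odd.
\end{lem}

\begin{proof}
For $u\in\F_2^3$ put
\[
S(u)=\sum_\lambda(-1)^{\omega_f(\lambda^{-1}(u))},
\]
where $\lambda$ runs over all linear maps $\F_2^n\to\F_2^3$. By the action of $\GL_3(\F_2)$, all $S(u)$ with $u\ne0$ are equal. Taking $u=(1,1,1)$ and using \eqref{eq:char} and \eqref{eq:tight}, their common value is
\[
\sum_{x,y,z\in X}(-1)^{T(x,y,z)}=2^n\bigl(2^n+(2^n-2^\rho)+4(2^\rho-1)\bigr).
\]
This number has valuation $n+2$.

Next, $\sum_uS(u)$ is the sum of $(-1)^{L_f(\ell\ell'\ell'')}$ over all $\ell,\ell',\ell''\in\RM(1,n)$. For fixed $\ell$, the corank of the form in $\ell',\ell''$ is $n+1$ if $\ell=0$, and $\rho+1$ if $\ell=1$. For non-constant $\ell$ it is $1+c(g)$, where $g$ is the restriction of $f$ to the hyperplane $\ell=1$. Hence
\[
\sum_uS(u)=2^{n+1}\bigl(2^{n+1}+2^{\rho+1}+4(2^n-2^\rho)+16(2^\rho-1)\bigr),
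\]
which is divisible by $2^{n+3}$. Subtracting the seven terms with $u\ne0$ gives
\begin{equation}\label{eq:S0}
\nu_2(S(0))=n+2.
\end{equation}

We now expand $S(0)$. Let $V_J$ be the span of the unit vectors indexed by $J$. The sum of $x_I$ over $V_J$ is $1$ if $I=J$ and $0$ otherwise, so $f=\sum_JL_f(x_J)1_{V_J}$. Let $\chi_J(\lambda)$ be $1$ if the columns of $\lambda$ indexed by $J$ are linearly independent, and $0$ otherwise. Then $|V_J\cap\ker\lambda|\equiv\chi_J(\lambda)\pmod 2$, and $\chi_J=0$ for $|J|\ge4$. Therefore
\[
S(0)=\sum_\lambda\prod_{J\in\EE}\bigl(1-2\chi_J(\lambda)\bigr)=\sum_{H\subseteq\EE}(-2)^{|H|}\sum_\lambda\prod_{J\in H}\chi_J(\lambda).
\]
Suppose that $H$ leaves $e$ indices uncovered and has connected components $H_1,\dots,H_p$ on the other indices. The inner sum is then $8^e\prod_jN(H_j)$, so the term of $H$ has valuation
\[
n+2e+\sum_j\eps(H_j).
\]
By Lemma \ref{L:hyper}, $\eps(H_j)$ is $0$ for a single pair, $1$ for a single triple, and at least $2$ otherwise.

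Assume that the valuation is at most $n+2$. If $e>0$, then $e=1$ and all components are single pairs. This is impossible, since the pairs miss $\rho\ge4$ indices. So $e=0$. By the second part of Lemma \ref{L:hyper}, the indices $1,\dots,\rho$ do not all lie in one component. Hence at least two components contain a triple. It follows that exactly two do, and that both are single triples. Thus $H$ is a good partition. Conversely, each good partition gives a term of valuation $n+2$. The claim now follows from \eqref{eq:S0}.
\end{proof}

A \emph{lift} of a Boolean function $g$ with $\deg g\le n-2$ is a function $\tilde g\colon\F_2^n\to\Z$ with $\tilde g\equiv g\pmod2$. For $x\in X$ we put
\[
q_{\tilde g}(x)=\frac12\sum_{v:\ x(v)=1}\tilde g(v),\qquad\text{and we set}\qquad\gamma(\tilde g)=\sum_{x\in X}\ii^{\,q_{\tilde g}(x)}.
\]
The number $q_{\tilde g}(x)$ is an integer because $L_g(x)=0$. The Gauss sum $\gamma(\tilde g)$ is not affected by a linear change of variables.

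\begin{prop}\label{P:gauss}
If $f$ is tight, then $\nu_\pi(\gamma(\tilde f))=n/2+1$ for every lift $\tilde f$ of $f$.
\end{prop}

\begin{proof}
Write $x=\sum_jy_jx_j$ with $y_j\in\{0,1\}$, and put $y_J=\prod_{j\in J}y_j$. Regarding the values of Boolean functions as integers, we have the usual inclusion-exclusion formula (see \cite{Ward})
\[
x(v)=\sum_{J\ne\emptyset}(-2)^{|J|-1}y_J\,x_J(v).
\]
Let $a_J=\sum_v\tilde f(v)x_J(v)$, so that $a_J\equiv L_f(x_J)\pmod2$. Then
\[
q_{\tilde f}(x)\equiv\sum_{|J|=1}\frac{a_J}2\,y_J-\sum_{|J|=2}a_Jy_J+2\sum_{|J|=3}a_Jy_J\pmod4.
\]
Thus $\ii^{\,q_{\tilde f}(x)}=\prod_{1\le|J|\le3}\bigl(1+(\zeta_J-1)y_J\bigr)$, where $\zeta_J$ is $\ii$ raised to the coefficient of $y_J$. Summing over $y$ gives
\[
\gamma(\tilde f)=\sum_H2^{e(H)}\prod_{J\in H}(\zeta_J-1).
\]
Here $H$ runs over all sets of non-empty subsets of $\{1,\dots,n\}$ of size at most $3$, and $e(H)$ is the number of indices not covered by $H$.

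Define the \emph{cost} of $J$ as $\nu_\pi(\zeta_J-1)-|J|/2$. A pair in $\EE$ costs $0$, and a triple in $\EE$ costs $1/2$. A singleton costs at least $1/2$, a pair outside $\EE$ costs at least $1$, and a triple outside $\EE$ has infinite cost. Let
\[
o(H)=\sum_{J\in H}|J|-(n-e(H))\ge0,
\]
which is zero exactly if the members of $H$ are disjoint. The term of $H$ has valuation
\[
\frac n2+\frac32\,e(H)+\frac12\,o(H)+\sum_{J\in H}\operatorname{cost}(J).
\]

Assume that this is at most $n/2+1$. Then $e(H)=0$. The $\rho\ge4$ indices $1,\dots,\rho$ are covered by members of positive cost, and these cost at most $1$ in total. So these members are two triples of $\EE$, or one triple of $\EE$ and a singleton. In the second case $\rho=4$ and the triple lies in $\{1,\dots,4\}$, contrary to Lemma \ref{L:radical}. In the first case $o(H)=0$, so $H$ is a good partition. Conversely, each good partition gives a term of valuation $n/2+1$. By Lemma \ref{L:odd}, the number of these terms is odd.
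\end{proof}

\section{Optimal subcodes of third-order Reed-Muller codes}\label{sec:main}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that $F$ is a $k$th-order sum-free $(n,m)$-function with $2\le k\le n-3$ and $m\le k+2$. By restricting $F$ to a subspace and appending zero coordinates, we may assume that $n=k+3\ge5$ and $m=n-1$.

Proposition \ref{P:n-2} applies to the restriction of $F$ to any affine hyperplane, with $N=n-1$. By its first part, $F$ sums to zero on every affine hyperplane. So $L_F$ vanishes on $\RM(1,n)$, that is, $m_0(F)=m_1(F)=0$ and $\deg F\le n-2$.

For linear functions $x,y$ put $\Phi(x,y)=L_F(xy)$. This is an alternating bilinear map. If $G$ is the restriction of $F$ to the hyperplane $x=a$, then
\begin{equation}\label{eq:restrict}
L_G(y+a')=L_F\bigl((x+a+1)(y+a')\bigr)=\Phi(x,y)
\end{equation}
for all linear $y$ and all $a'\in\F_2$.

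\smallskip\noindent\underline{Case 1:} $n$ is odd. By \eqref{eq:restrict} and the second part of Proposition \ref{P:n-2}, each map $\Phi(x,\cdot)$ has rank at most $1$. Suppose that $\Phi$ takes two different non-zero values $u=\Phi(x,y)$ and $u'=\Phi(x',y')$. Then $\Phi(x,y')$ and $\Phi(x',y)$ lie in $\{0,u\}\cap\{0,u'\}=\{0\}$. So $\Phi(x+x',\cdot)$ takes both values $u$ and $u'$, which is impossible. Hence $m_2(F)\le1$. Corollary \ref{C:profile} now gives $k(n-1)+1\ge kn$, contradicting $k\ge2$.

\smallskip\noindent\underline{Case 2:} $n$ is even, so $n\ge6$. By \eqref{eq:restrict} and the third part of Proposition \ref{P:n-2}, every component of $F$ is tight. Choose lifts $\tilde f_1,\dots,\tilde f_m$ of the coordinate functions. For $b\in\{0,1\}^m$, the integer combination $\sum_jb_j\tilde f_j$ is a lift of $b\cdot F$. Since $q_{\tilde g}$ is additive in $\tilde g$, we have
\[
\sum_{b\in\{0,1\}^m}\gamma\Bigl(\sum_jb_j\tilde f_j\Bigr)=\sum_{x\in X}\ \prod_{j=1}^m\Bigl(1+\ii^{\,q_{\tilde f_j}(x)}\Bigr).
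\]
Every factor on the right is divisible by $\pi$, so the right-hand side has valuation at least $m=n-1$. On the left, the term with $b=0$ is $2^n$ and has valuation $2n$. By Proposition \ref{P:gauss}, each of the other $2^m-1$ terms has valuation $n/2+1$. So the left-hand side has valuation exactly $n/2+1$. This gives $n-1\le n/2+1$, contradicting $n\ge6$.

\smallskip
The statement on subcodes follows by writing a subcode as $\CC_F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:RM3}]
By Theorem \ref{T:main}, a linear subcode of $\RM(3,n)$ without words of weight $2^{n-3}$ has codimension at least $n$. Its dimension is therefore at most $1+\binom n2+\binom n3$. If equality holds, the subcode is $\CC_F$ for an $(n-3)$th-order sum-free $(n,n)$-function $F$.

Conversely, let $F$ be any such function, for instance $x^{2^{n-3}-1}$. Then $\CC_F$ has no word of weight $2^{n-3}$, and its codimension is $m_3(F)\le n$. Hence $m_3(F)=n$, and $F$ is non-degenerate. By \cite[Theorem 1.1]{HKT}, the minimum distance of $\CC_F$ is $3\cdot2^{n-4}$.
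\end{proof}

\section{Open problems}

For $k=1$, sum-freedom means injectivity, and the orders $2$, $n-2$ and $n-1$ are covered by \cite[Section 3]{HKT}. Together with Theorem \ref{T:main}, this shows that the least output dimension is $n$ for $k\in\{1,2,n-3,n-2,n-1\}$. In particular it is $n$ for all $1\le k<n\le6$. For $k=n-4\ge2$ it is $n-1$ or $n$.

\begin{problem}
Does every $k$th-order sum-free $(n,m)$-function with $3\le k\le n-4$ satisfy $m\ge n$? The smallest undecided case is that of third-order sum-free $(7,6)$-functions.
\end{problem}

By Corollary \ref{C:profile}, a counterexample must satisfy $m_0+\dots+m_{n-k-1}\ge k(n-m)$. Our proof of Theorem \ref{T:main} does not extend to $m=k+3$, because the analogue of \eqref{eq:count} no longer determines the individual coranks.

Lemmas \ref{L:radical} and \ref{L:odd} show that a tight function has $\rho\in\{4,6\}$, since two triples must cover $\{1,\dots,\rho\}$.

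\begin{problem}
Do tight Boolean functions exist for some even $n\ge8$?
\end{problem}

\end{document}
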